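\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Rs}{\mathcal{R}_{\rm s}}
\newcommand{\Css}{C_{\rm ss}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Relay Channels with Confidential Messages\\ Have No Finite-Letter Secrecy Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a relay channel with confidential messages (RCC), the relay assists the sender but should learn little about the private message. The known inner and outer bounds on the stochastic rate-equivocation region agree only for special classes of channels. We prove that this gap cannot be closed in general. There are fixed finite alphabets on which neither the region nor the secrecy capacity is given by a formula with finitely many auxiliary random variables of bounded cardinality, on any fixed number of channel uses. The proof rests on two capacity results for channels built from the alternating group on five letters. For one family we determine the secrecy capacity to first order in a parameter. For the other we determine the largest equivocation rate of capacity-achieving codes exactly. Both answers single out the reciprocals of the integers, which no finite-letter formula can do.
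\end{abstract}

\section{Introduction}

Wyner \cite{wyner} and Csisz\'ar and K\"orner \cite{ck} described the limits of confidential communication over broadcast channels by single-letter formulas. Oohama \cite{oohama} posed the corresponding problem for the relay channel \cite{ceg}, with the relay itself as the eavesdropper. This model is the relay channel with confidential messages (RCC).

Oohama and Watanabe \cite{ow} gave inner and outer bounds on its rate-equivocation regions. Their bounds agree for reversely degraded and for semi-deterministic channels. He and Yener \cite{hy} added a compress-and-forward inner bound, showed that an untrusted relay can increase the secrecy capacity, and solved further special classes. Without secrecy, El Gamal, Gohari and Nair \cite{egn} strengthened the cut-set bound. A recently proposed formula for the ordinary relay capacity \cite{ponniah} was refuted in \cite{shiu}.

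The natural goal of this line of work is one formula valid for every RCC. The general question of when such formulas exist was raised by K\"orner \cite{korner}. Particular single-letter expressions have been beaten by structured codes since \cite{km}, but that leaves room for better expressions. Non-existence results for certain kinds of formulas are known for channels with memory \cite{agarwal} and for correlation-assisted identification \cite{bsp}. Network coding is undecidable when the network is part of the input \cite{li2}. Semialgebraic descriptions of entropy and rank cones were studied in \cite{gmm,sun}.

In this paper we show that the goal is unattainable, for the stochastic rate-equivocation region and even for the secrecy capacity. No unproved hypothesis is used. To our knowledge this is the first result of its kind for message transmission with vanishing error over a fixed memoryless network with fixed alphabets.

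The reason is as follows. On our channels a code of maximal rate forces the sender's private randomness to lie, approximately, in a subgroup of $G^n$, where $G$ is a nonabelian simple group. Subgroups that project onto every coordinate are products of repetition codes, up to automorphisms, and the length of a repetition code is an integer. The resulting tradeoffs have arbitrarily many corners. By a theorem of Wilkie \cite{wilkie}, finite-letter formulas cannot behave in this way.

The main work is to make the subgroup argument tolerate entropy errors of order $o(n)$. For exact group codes the underlying commutator idea is classical; see Forney \cite{forney}. We combine it with entropy versions of sumset arguments \cite{tao1,tao2,ggmt} and with the AND-testing theorem of Filmus, Lifshitz, Minzer and Mossel \cite{flmm}. The relay in our codes performs a form of hash-and-forward \cite{kim}.

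Our results concern stochastic encoders. They do not settle the question for the deterministic region of \cite{ow} or for the ordinary relay capacity.

\section{Relay Channels with Confidential Messages}

We use the model of \cite{ow}. An RCC is a memoryless channel $\Gamma(y,z|x,s)$ on finite alphabets. The sender has input $X$ and the receiver has output $Y$. The relay has input $S$ and output $Z$. A stochastic encoder maps a common message $M$ and a private message $K$, independent and uniform, to $X^n$. The relay sends $S_i=g_i(Z^{i-1})$. The receiver decodes $(M,K)$ and the relay decodes $M$. Logarithms are binary.

A triple $(R_0,R_1,R_{\rm e})$ is achievable if there are codes with vanishing error probabilities whose common and private rates tend to $R_0$ and $R_1$, and for which $\lim \frac1n H(K|Z^n)\ge R_{\rm e}$. The set $\Rs(\Gamma)$ of achievable triples is the stochastic rate-equivocation region. It is closed, by a diagonal argument. The secrecy capacity is
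\[
\Css(\Gamma)=\max\{R:(0,R,R)\in\Rs(\Gamma)\}.
\]
We only need $R_0=0$, so we regard $M$ as part of the encoder's randomness. As in \cite{ow}, a channel belongs to the class NL if the law of $Z$ given $(X,S)$ does not depend on $S$.

We now say what a formula is. Once the alphabets are fixed, a channel is a point of a Euclidean space.

\begin{definition}
A subset of $\mathbb R^d$ is \emph{definable} if it is described by a finite expression built from real constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real variables. A region $\mathcal R(\Gamma)$ has a \emph{finite-letter characterization} on given alphabets if $\{(\Gamma,R):R\in\mathcal R(\Gamma)\}$ is definable. A capacity has one if its graph is definable.
\end{definition}

This notion is broad. A distribution on a fixed finite set is a finite list of reals, and its entropies are definable functions of that list. The definition therefore covers finitely many auxiliary variables or auxiliary receivers, with cardinalities bounded by any function of the alphabet sizes. It allows Markov and algebraic constraints, nested maxima and minima, closures and convex hulls. It also covers the $k$-letter version of any such expression, where $k$ may depend on the alphabets. All the discrete bounds of \cite{ow} are of this form. The definition does not cover auxiliary variables of unbounded cardinality, with which very general characterizations are possible \cite{li1}.

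We use the following form of Wilkie's theorem \cite{wilkie}: \emph{every definable subset of $\mathbb R$ is a finite union of points and intervals.}

\section{Main Results}

\begin{theorem}\label{th:main}
There are finite alphabets on which $\Css(\Gamma)$, and hence $\Rs(\Gamma)$, has no finite-letter characterization. There are also finite alphabets on which $\Rs(\Gamma)$ has none even when $\Gamma$ is restricted to the class NL.
\end{theorem}

We deduce this from two capacity results, which are proved in Sections IV and V.

\subsection{Two Families of Channels}

Let $G$ be the alternating group on five letters, and let $q=\log 60$. For $0<p<1$ write $\bar p=1-p$. The symbol $*$ denotes an erasure. In both channels below, $W$ is uniform on $G$ and all noise variables are independent.

\emph{The channel $\Gamma_1(p,t,\kappa)$, where $0<\kappa<t<1$.} The sender's input is $(X,B)\in G^2$ and the relay's input is $(S,\sigma)\in G\times\{0,1\}$. The outputs are
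\[
Y=(XW,\,B,\,\tilde S),\qquad Z=(W,\,O).
\]
Here $\tilde S=*$ with probability $t-\kappa\sigma$, and $\tilde S=S$ otherwise. A noise variable $N$ takes the values $*,0,1$ with probabilities $\bar p,\ p/2,\ p/2$, and
\[
O=\begin{cases} * & \text{if $\sigma=0$ or $N=*$},\\ (0,X) & \text{if $\sigma=1$ and $N=0$},\\ (1,XB) & \text{if $\sigma=1$ and $N=1$}.\end{cases}
\]
Thus $\sigma=1$ slightly improves the relay's link to the receiver, but it may cause the relay to overhear the sender.

\emph{The channel $\Gamma_2(p,t)$, where $0<t<1$.} The inputs are $X,S\in G$, and
\[
Y=(XW,\,\tilde S),\qquad Z=(W,\,\tilde X).
\]
Here $\tilde S$ is $S$ erased with probability $t$, and $\tilde X$ is $X$ erased with probability $\bar p$. This channel is in the class NL.

\subsection{Capacity Results}

For an integer $\ell\ge1$ set
\begin{equation}\label{eq:Phi}
\mu_\ell=1-\bar p^{\,\ell}(1+\ell p),\qquad
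\Phi_p(t)=\mu_\ell\, t+p\,\bar p^{\,\ell}\quad\text{for }\ \frac1{\ell+1}\le t\le\frac1\ell .
\end{equation}
The line $x\mapsto\mu_\ell+xp\bar p^{\,\ell}$ meets the strictly concave function $1-\bar p^{\,x}$ at $x=\ell$ and $x=\ell+1$. Hence $0<\mu_\ell<1$, the function $\Phi_p$ is continuous, and
\begin{align}
&1-\bar p^{\,k}\le\mu_\ell+kp\bar p^{\,\ell}\quad\text{for all integers }k\ge1,\label{eq:chord}\\
&\Phi_p(t)=t\,(1-\bar p^{\,1/t})\quad\text{if and only if $1/t$ is an integer.}\label{eq:integer}
\end{align}

\begin{theorem}\label{th:secrecy}
Let $\ell=\lfloor 1/t\rfloor$ and $p\le 1/(2\ell)$. As $\kappa\downarrow0$,
\[
\Css(\Gamma_1(p,t,\kappa))=q\,(2-t)+\kappa\,\frac{q\,\Phi_p(t)}{p}+o(\kappa).
\]
\end{theorem}

\begin{theorem}\label{th:face}
Let $\ell=\lfloor 1/t\rfloor$ and $3/\ell^2\le p\le1/(2\ell)$. The capacity of $\Gamma_2(p,t)$ is $q(1-t)$. For $R_{\rm e}\ge0$,
\[
(0,\,q(1-t),\,R_{\rm e})\in\Rs(\Gamma_2(p,t))\iff R_{\rm e}\le q\,[\,1-t-p+\Phi_p(t)\,].
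\]
\end{theorem}

The codes for Theorem \ref{th:secrecy} leak nothing at all, so that theorem also holds under strong or perfect secrecy. On $\Gamma_2$ the inner bounds of \cite{ow} give no positive equivocation, because $Y$ is independent of $X$ given $S$. Theorem \ref{th:face} and (\ref{eq:integer}) give the following.

\begin{corollary}\label{co:integer}
Let $x\ge7$ be real, and set $t=1/x$ and $p=t/2$. The triple
\[
\bigl(0,\ q(1-t),\ q(1-p-t\,\bar p^{\,x})\bigr)
\]
is achievable on $\Gamma_2(p,t)$ if and only if $x$ is an integer.
\end{corollary}

Indeed, $\ell\ge7$ gives $p\ge1/(2\ell+2)\ge3/\ell^2$, and concavity gives $\Phi_p(t)\le t(1-\bar p^{\,x})$.

\subsection{Proof of Theorem \ref{th:main}}

The transition probabilities of both families are polynomials in their parameters. Suppose $\Css$ is definable on the alphabets of $\Gamma_1$. Limits can be expressed with quantifiers, so the set of $t\in(0,1)$ satisfying
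\[
\lim_{\kappa\downarrow0}\frac{\Css(\Gamma_1(t/2,t,\kappa))-q(2-t)}{\kappa}=2q\,\bigl(1-(1-t/2)^{1/t}\bigr)
\]
is definable. By Theorem \ref{th:secrecy} and (\ref{eq:integer}), this set is $\{1/2,1/3,1/4,\dots\}$. This contradicts Wilkie's theorem. If $\Rs$ were definable on these alphabets, $\Css$ would be too.

Finally, suppose $\Rs$ is definable for the NL channels on the alphabets of $\Gamma_2$. Then Corollary \ref{co:integer} makes $\{7,8,9,\dots\}$ definable, which is again a contradiction. \hfill$\blacksquare$

In particular, each of the inner and outer bounds on $\Rs$ in \cite{ow} fails to be tight on some channel. So does every finite-letter bound that might replace them.

\section{Derivations of the Inner Bounds}

\subsection{Encoding and Decoding Scheme}

Fix $\tau\in(0,1)$ and let $k=\lfloor1/\tau\rfloor$. Transmission proceeds in frames of length $m$. Split each frame into $\tau m+O(1)$ blocks of lengths $k$ and $k+1$. By (\ref{eq:Phi}),
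\begin{equation}\label{eq:blocks}
\sum_{\text{blocks}}\bigl(1-\bar p^{\,\text{length}}\bigr)=m\Phi_p(\tau)+O(1).
\end{equation}

In a block of length $j$, the sender takes message symbols $a_1,\dots,a_{j-1}\in G$ and a fresh uniform $d\in G$. It sends
\[
(X_1,\dots,X_j)=(a_1d,\dots,a_{j-1}d,\ d).
\]
The relay computes $v_i=W_j^{-1}W_i$ for $i<j$. The receiver sees $T_i=X_iW_i$. Since $T_i=a_iT_jv_i$, it can recover the $a_i$ from the $v_i$.

The relay sends its $(1-\tau)m+O(1)$ symbols $v_i$ during the next frame, using a random erasure code. The erasure pattern of that frame will be independent of the codeword. Decoding therefore succeeds with probability tending to one if the fraction of unerased symbols converges in probability to a limit above $1-\tau$. The last frame carries fixed message symbols. Its cost vanishes when the number of frames grows slowly with $m$.

\subsection{Proofs of the Direct Parts}

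On $\Gamma_1$, the symbols $B_i$ carry further message symbols, so the rate is $q(2-\tau)$. In each block the relay sets $\sigma=1$ until it first receives an unerased $O$, and $\sigma=0$ for the rest of the block. It thus sees at most one group element per block. That element is uniform given the messages, because $d$ is uniform. Hence $I(K;Z^n)=0$.

In a block of length $j$, the expected number of times with $\sigma=1$ is $(1-\bar p^{\,j})/p$. By (\ref{eq:blocks}) and the law of large numbers, the scheme is reliable if
\[
1-\tau<1-t+\kappa\,\Phi_p(\tau)/p .
\]
This holds for $\tau=t$, so $\Css\ge q(2-t)$. For each $\eta>0$ and all small $\kappa$, it also holds for $\tau=t-\kappa(\Phi_p(t)/p-\eta)$. This proves the lower bound in Theorem \ref{th:secrecy}.

On $\Gamma_2$ the scheme is reliable for every $\tau>t$. If the relay sees $e\ge1$ symbols of a block, they are jointly uniform and have entropy $q$ given the message. A block of length $j$ therefore leaks $q(jp-1+\bar p^{\,j})$ bits. By (\ref{eq:blocks}), the leakage rate is $q(p-\Phi_p(\tau))$. Letting $\tau\downarrow t$ proves the direct part of Theorem \ref{th:face}.

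\section{Derivations of the Outer Bounds}

From now on $X,W,O,\dots$ denote vectors of length $n$, and products in $G^n$ are taken coordinatewise. We put $T=XW$. We write $\alpha\lesssim\beta$ for $\alpha\le\beta+o(n)$, and $\alpha\approx\beta$ when both directions hold. The random set $E(r)\subseteq[n]$ contains each coordinate independently with probability $r$. In an expression such as $\E H(X_{E(r)})$, the entropy is computed for a fixed set and then averaged.

\subsection{Two Key Lemmas}

The first lemma enlarges the sender's randomness to a variable $A$ that is nearly closed under multiplication. The second bounds the entropy of a random part of such a variable.

\begin{lemma}\label{lm:sat}
Let $K,J$ be finite random variables and let $X,W$ take values in $G^n$. Suppose that
\begin{equation}\label{eq:hyp}
I(K,X;W,J)+I(X;T,J|K)\approx0 .
\end{equation}
Then there is a jointly distributed $A\in G^n$ such that, with $X^*=XA^{-1}$:
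\begin{enumerate}
\item[(a)] $I(A;K,X)\approx0$ and $H(A)\lesssim H(W|J)$;
\item[(b)] $H(X^*|K)\approx H(A)$, and $H(X^*_E|K)\lesssim H(A_E)$ uniformly in $E\subseteq[n]$;
\item[(c)] $H(K|X^*)\lesssim H(K|T,J)$;
\item[(d)] $A$ can be coupled with some $A'$ of the same law so that $I(A;A')\approx0$ and $H(A'A)\lesssim H(A)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:str}
If $A\in G^n$ has property (d) and $\ell p\le1/2$, then
\[
\E H(A_{E(p)})\lesssim\mu_\ell H(A)+nq\,p\,\bar p^{\,\ell}.
\]
\end{lemma}

The proofs are given in Appendices A and B. If the hypothesis of either lemma holds uniformly over a family, so does its conclusion: apply the lemma to the worst member for each $n$.

\subsection{Converse for Theorem \ref{th:secrecy}}

Take any sequence $\kappa\downarrow0$. For each $\kappa$ choose a code of length $n=n(\kappa)\to\infty$ with
\[
H(K)\ge n(\Css-\kappa^2),\qquad H(K|Y)\le n\kappa^2,\qquad I(K;Z)\le n\kappa^2 .
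\]
The notation $o(n)$ refers to this sequence of codes. Put $s_i=\Pr\{\sigma_i=1\}$.

The vector $T$ is uniform and independent of $(K,X,B)$. Also, $\sigma_i$ changes the erasure probability of $\tilde S_i$ by at most $\kappa$, so it has mutual information $O(\kappa^2)$ with the erasure indicator. Hence
\[
I(K;Y)\le nq+\sum_i I(S_i,\sigma_i;\tilde S_i)\le nq(2-t)+\kappa q\sum_i s_i+O(n\kappa^2).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
p\sum_i s_i\lesssim n\,\Phi_p(t).
\end{equation}

\emph{Step 1: the link is saturated.} Realize the link with independent uniform $\xi_i\in[0,1]$, erasing $S_i$ when $\xi_i<t-\kappa\sigma_i$. Let $F=\{i:\xi_i\ge t\}$. This set is independent of $(K,X,B,W,N)$. The pair $(F,S_F)$ determines each $\tilde S_i$ except with probability $\kappa$, so $H(K|T,B,S_F,F)\approx0$. We may thus fix a value of $F$ with $|F|\lesssim n(1-t)$ for which $J=S_F$ satisfies $H(K|T,B,J)\approx0$. Note that $J$ is a function of $(W,O)$.

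Since $\Css\ge q(2-t)$,
\[
nq(2-t)\lesssim I(K;T,B,J)=H(B,J|T)-H(B,J|K,T).
\]
But $H(B)\le nq$ and $H(J)\lesssim nq(1-t)$. Therefore
\begin{equation}\label{eq:sat}
H(B)\approx nq,\qquad H(J)\approx nq(1-t),\qquad H(B,J|K,T)\approx0 .
\end{equation}
In particular $H(B|K)=H(B|K,T)\approx0$. We now replace $K$ by $(K,B)$. This preserves (\ref{eq:sat}) and $I(K;W,O)\approx0$, and it makes $B$ a function of $K$.

\emph{Step 2: every overheard symbol is fresh randomness.} Let $\Pi_i=(W,J,O_1,\dots,O_{i-1})$. It determines $\sigma_i$, and it is a function of $(K,X,W,J,N_1,\dots,N_{i-1})$. The $N_i$ are independent of each other and of $(K,X,W)$. Hence
\[
\sum_i I(N_i;K,X,\Pi_i)\le I(N;K,X,W,J)\le H(J|K,T)\approx0 .
\]

Define $O_i'$ as $O_i$, but with $N_i$ replaced by an independent copy. By Pinsker's inequality, the total variation distance $\epsilon_i$ between the laws of $(O_i,K,\Pi_i)$ and $(O'_i,K,\Pi_i)$ tends to zero on average over $i$. Under an optimal coupling, conditioning on the event of agreement shows that replacing $O_i$ by $O_i'$ changes its entropy given $\Pi_i$, or given $(K,\Pi_i)$, by at most $h(\epsilon_i)+\epsilon_i\log121$. Here $h$ is the binary entropy function.

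Let $H_i$ denote entropy conditioned on the event $\sigma_i=1$. Put $\eta_i=H_i(X_i|K,\Pi_i)$ and $\nu=H(N_1)$. Then
\begin{align}
H(O|K,W,J)&\approx\sum_i s_i(\nu+p\eta_i),\label{eq:OK}\\
H(O|W,J)&\approx\sum_i s_i\Bigl(\nu+\frac p2\bigl[H_i(X_i|\Pi_i)+H_i(X_iB_i|\Pi_i)\bigr]\Bigr)\nonumber\\
&\ge\sum_i s_i\Bigl(\nu+\frac p2\bigl[H_i(B_i|\Pi_i)+\eta_i\bigr]\Bigr).\label{eq:O}
\end{align}
The last step holds because $(X_i,X_iB_i)$ determines $(B_i,X_i)$, and $K$ determines $B_i$.

The left sides of (\ref{eq:OK}) and (\ref{eq:O}) differ by $I(K;O|W,J)\le I(K;W,O)\approx0$. Moreover,
\[
\sum_i s_i\bigl[q-H_i(B_i|\Pi_i)\bigr]\le nq-H(B|W,O)\approx0 .
\]
It follows that $\sum_i s_i\eta_i\approx q\sum_i s_i$. By (\ref{eq:OK}),
\[
H(O|K,W,J)\gtrsim(\nu+pq)\sum_i s_i\ge H(O|W).
\]

This has two consequences. First,
\begin{equation}\label{eq:JW}
H(J|W)=I(J;O|W)\approx0 .
\end{equation}
Second, since $H(O|K,X,W)=\nu\sum_i s_i$,
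\begin{equation}\label{eq:fresh}
pq\sum_i s_i\lesssim I(X;O|K,W)\le\E H(X_{E(p)}|K).
\end{equation}
The last inequality holds because $O$ is a function of $K,W,N$ and the symbols $X_i$ with $N_i\ne*$.

\emph{Step 3: application of the lemmas.} Each of $W$ and $T$ is independent of $(K,X)$. The left side of (\ref{eq:hyp}) is thus at most $H(J|W)+H(J|K,T)\approx0$, and Lemma \ref{lm:sat} applies. By (\ref{eq:sat}) and (\ref{eq:JW}), we have $H(A)\lesssim H(W|J)\approx nqt$. For each set $E$,
\[
H(X_E|K)\approx H(X_E|K,A)\le H(X^*_E|K)\lesssim H(A_E).
\]
Now (\ref{eq:fresh}) and Lemma \ref{lm:str} give
\[
pq\sum_i s_i\lesssim nq\,(\mu_\ell t+p\bar p^{\,\ell})=nq\,\Phi_p(t),
\]
which is (\ref{eq:goal}). \hfill$\blacksquare$

\subsection{Converse for Theorem \ref{th:face}}

Since $T$ is independent of $K$, the capacity is at most that of the link, $q(1-t)$. Take reliable codes whose rates tend to $q(1-t)$. We must show that
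\begin{equation}\label{eq:goal2}
I(K;Z)\gtrsim nq\,(p-\Phi_p(t)).
\end{equation}
As in Step 1 above, fix a good set $F$ of unerased link positions. Then $J=S_F$ is a function $\varphi(W,\tilde X)$, and
\[
H(K|T,J)\approx0,\qquad H(J|K,T)\approx0 .
\]

\emph{Step 1: conditioning on what the relay uses about $X$.} Let $m\to\infty$ so slowly that $mH(J|K,T)\approx0$. Take new independent uniform vectors $W^{(1)},\dots,W^{(m)}$ and put $J^{(j)}=\varphi(W^{(j)},\tilde X)$. Let $U_j$ consist of the first $j$ pairs $(W^{(\cdot)},J^{(\cdot)})$, and let $U=U_m$.

The numbers $H(J|W,U_j)$, $0\le j\le m$, are nonincreasing. By the chain rule their sum is $I(\tilde X;U,W,J)\le n\log61$. Hence $H(J|W,U)\approx0$.

Let $E$ be the set of unerased positions of $\tilde X$. Then $I(E;K,X,U)\le mH(J|K,T)\approx0$. Marton's inequality \cite{marton} says that any law $Q$ on $\{0,1\}^n$ can be coupled with a product law $P$ at expected Hamming distance at most $\sqrt{nD(Q\|P)}$. Apply it conditionally on $(K,X,U)$. We get a set $E'$ with the law of $E$, independent of $(K,X,U)$, such that $\E|E\triangle E'|=o(n)$. Thus $H(E',X_{E'}|\tilde X)\approx0$. Since $U$ is generated from $\tilde X$ and independent randomness,
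\begin{equation}\label{eq:U}
I(K;Z)=I(K;\tilde X,U)\gtrsim I(K;U)+\E I(K;X_{E(p)}|U).
\end{equation}

\emph{Step 2: application of the lemmas.} Each of $W$ and $T$ is independent of $(K,X,U)$. Therefore
\[
I(K,X;W,J|U)+I(X;T,J|K,U)+H(K|T,J,U)\approx0 .
\]
For all values of $U$ outside a set of probability $o(1)$, the corresponding sum given that value is uniformly $o(n)$. Condition on such a value and apply Lemma \ref{lm:sat}. By (b) and (c),
\[
H(K)+H(A)\approx H(X^*)\le nq .
\]

We also have $\mu_\ell\ge p$. Indeed, $\ell p\le1/2$ and $\ell^2p\ge3$ give
\[
\ln\bigl[\bar p^{\,\ell-1}(1+\ell p)\bigr]\le p-(\ell p)^2/3\le0 .
\]
Thus
\begin{align*}
\E I(K;X_{E(p)})&\overset{\rm(i)}{\gtrsim}\E I(K;X^*_{E(p)})
\overset{\rm(ii)}{\gtrsim}pH(X^*)-\E H(A_{E(p)})\\
&\overset{\rm(iii)}{\gtrsim}pH(K)-(\mu_\ell-p)H(A)-nqp\bar p^{\,\ell}\\
&\gtrsim\mu_\ell H(K)-nq\,(\mu_\ell-p+p\bar p^{\,\ell}).
\end{align*}
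Step (i) uses (a) and the fact that $X_E^*$ is a function of $(X_E,A)$. Step (ii) uses (b) and Shearer's inequality $\E H(X^*_{E(p)})\ge pH(X^*)$. Step (iii) is Lemma \ref{lm:str}.

Average over $U$ and insert the result in (\ref{eq:U}). Since
\[
I(K;U)+\mu_\ell H(K|U)\ge\mu_\ell H(K)\approx\mu_\ell\, nq(1-t),
\]
we obtain (\ref{eq:goal2}). \hfill$\blacksquare$

\section{Conclusion}

The secrecy capacity and the stochastic rate-equivocation region of the RCC have no finite-letter characterization, even on fixed alphabets. A complete solution must use auxiliary variables or block lengths that are not bounded in terms of the alphabets, or operations other than arithmetic, exponentials and logarithms.

Our result does not say that these quantities cannot be approximated by an algorithm. We have also not determined $\Css(\Gamma_1)$ for a fixed $\kappa>0$. The proof depends on randomness of the sender that the receiver does not decode. The deterministic region and the ordinary relay capacity would therefore require a different construction.

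\appendices
\section{Proof of Lemma \ref{lm:sat}}

Let $\beta_0$ be the left side of (\ref{eq:hyp}). Call a random $A\in G^n$, coupled with $(W,J)$, a \emph{$\beta$-shift} if $I(A;W,J)\le\beta$ and $(AW,J)$ has the law of $(W,J)$. Let $m(\beta)\in[0,nq]$ be the largest entropy of a $\beta$-shift. The function $m$ is nondecreasing.

Let $k\to\infty$ so slowly that $2^k\beta_0=o(n)$. For some $j<k$, the number $\beta=2^j\beta_0$ satisfies $m(2\beta)\le m(\beta)+nq/k$. Fix a $\beta$-shift $A$ of entropy $m(\beta)$. Then $\beta=o(n)$, and
\begin{equation}\label{eq:max}
\text{every $2\beta$-shift has entropy}\ \lesssim H(A).
\end{equation}

To prove (d), generate $A'$ from $(AW,J)$ by the conditional law with which $A$ is generated from $(W,J)$. Then $I(A';A,W,J)\le\beta$. So $I(A;A')\le\beta$, and $A'A$ is a $2\beta$-shift. Now (\ref{eq:max}) gives (d).

Next let $(X',W')$ be a conditionally independent copy of $(X,W)$ given $(K,T,J)$. Thus $X'W'=T$. Generate $A$ from $(W,J)$, conditionally independently of $(K,X,X')$, so that
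\begin{equation}\label{eq:Aind}
I(A;K,X,X',W,J)\le\beta .
\end{equation}
This gives (a), because $H(A)\approx H(A|W,J)\le H(AW|J)=H(W|J)$.

By the chain rule,
\[
I(X';X|K)+I(X';W,J|K,X)=I(X';X,T,J|K)=I(X;T,J|K).
\]
Hence $I(X';X|K)\le\beta$ and $I(K,X,X';W,J)\le\beta$. The pairs $(AW,J)$ and $(W,J)$ have equal entropies, both unconditionally and given $(K,X,X',A)$. With (\ref{eq:Aind}) this yields
\begin{equation}\label{eq:AW}
I(K,X,X',A;AW,J)=I(K,X,X',A;W,J)\le2\beta .
\end{equation}

Now $(X'^{-1}X^*)(AW)=W'$, and $(W',J)$ has the law of $(W,J)$. So $X'^{-1}X^*$ is a $2\beta$-shift, with $AW$ in the role of $W$. Since also $I(X';X,A|K)\le2\beta$, we obtain
\[
H(X^*|K)\approx H(X^*|K,X')\le H(X'^{-1}X^*)\lesssim H(A)\approx H(X^*|K,X)\le H(X^*|K).
\]
Thus $H(X^*|K)\approx H(A)$ and $I(X;X^*|K)\approx0$. The latter gives $H(X^*_E|K)\approx H(X^*_E|K,X)\le H(A_E)$, which proves (b).

Finally, (\ref{eq:AW}) and $X^*AW=T$ give $H(K|X^*)\approx H(K|X^*,AW,J)\le H(K|T,J)$. This is (c). \hfill$\blacksquare$

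\section{Proof of Lemma \ref{lm:str}}

We need one fact about $G$ and one published theorem. The subgroups of $G$ have orders $1,2,3,4,5,6,10,12,60$. Let $\cl(g)$ be the size of the conjugacy class of $g$. It is $15$, $20$ or $12$ when $g$ has order $2$, $3$ or $5$, respectively.

\begin{property}\label{pr:class}
If $\Omega$ is a left coset of a subgroup of order $k>1$, then
\[
\frac1k\sum_{g\in\Omega}\log\cl(g)>\log\min\{k,12\}.
\]
\end{property}

\begin{proof}
Every nonidentity element has $\cl(g)\ge12$. For $k\le6$ use $12^{k-1}>k^k$. For $k=10$, only the subgroup itself needs checking, and $15^5\,12^4>10^{10}$. A subgroup of order $12$ is a point stabilizer, and $15^3\,20^8>12^{12}$. Each of its other cosets avoids the identity and contains a $3$-cycle. The case $k=60$ follows by averaging over these five cosets.
\end{proof}

The AND-testing theorem \cite[Theorem 1.1]{flmm} states the following. \emph{For every $\eta>0$ there is $\epsilon>0$, independent of $n$, with this property. If $f:\{0,1\}^n\to\{0,1\}$ satisfies $f(x\wedge y)=f(x)f(y)$ with probability at least $1-\epsilon$ for independent uniform $x,y$, then $f$ differs from a constant or from an AND of some coordinates on at most a fraction $\eta$ of the inputs.}

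\subsection{Reduction to Independent Copies}

This step is the entropic Balog--Szemer\'edi--Gowers argument; compare \cite{tao2,ggmt}. Let $V=A'A$. Then $I(A;V)=H(V)-H(A'|A)\approx0$.

Take conditionally independent copies $(C,C')$ and $(\bar C,\bar C')$ of $(A,A')$ given $V$. Put $\Delta=C\bar C^{-1}=C'^{-1}\bar C'$. By submodularity,
\[
H(\Delta)\le H(\Delta,C)+H(\Delta,C')-H(\Delta,C,C')\le4H(A)-[\,2H(A,A')-H(V)\,]\lesssim H(A).
\]
Hence $H(C\bar C^{-1}|V)-H(C|V)\approx0$, and this difference is nonnegative for each value of $V$.

Conditioning on $V$ changes each $H(A_E)$ by $o(n)$. It is therefore enough to prove the lemma for the conditional law of $A$ given a typical value of $V$. From now on we assume that, for an independent copy $\bar A$ of $A$,
\begin{equation}\label{eq:doubling}
\delta:=H(A\bar A^{-1})-H(A)=o(n).
\end{equation}

\subsection{Conditional Laws Are Nearly Uniform on Cosets}

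Write $E^i(r)=E(r)\setminus\{i\}$. Give the coordinates independent uniform times in $[0,1]$ and apply the chain rule in that order. For any random vector $\Xi$, random variable $\Theta$ and fixed set $E_0$, this gives
\begin{equation}\label{eq:area}
\E H(\Xi_{E(r)}|\Xi_{E_0},\Theta)=\sum_{i\notin E_0}\int_0^r\E H(\Xi_i|\Xi_{E_0\cup E^i(s)},\Theta)\,ds .
\end{equation}

For $i\notin F$ put $h_i(F)=H(A_i|A_F)$, and let $f_i(r)=\E h_i(E^i(r))$. By (\ref{eq:area}),
\begin{equation}\label{eq:target}
\E H(A_{E(p)})-\mu_\ell H(A)=\sum_i\Bigl[\int_0^pf_i-\mu_\ell\int_0^1f_i\Bigr].
\end{equation}
Define
\[
e_0(i,F)=H(A_i\bar A_i^{-1}|A_F,\bar A_F)-h_i(F)\ge0 .
\]
Apply (\ref{eq:area}) to $A\bar A^{-1}$ and to $A$. Since conditioning reduces entropy,
\begin{equation}\label{eq:e0}
\sum_i\int_0^1\E e_0(i,E^i(r))\,dr\le\delta .
\end{equation}

\begin{property}\label{pr:coset}
There is a function $\omega$ with $\omega(\epsilon)\to0$ as $\epsilon\to0$ such that the following holds. If $e_0(i,F)\le\epsilon$, there is a subgroup $L_i(F)$ for which the conditional law of $A_i$ given $A_F$ is, in expectation, within total variation $\omega(\epsilon)$ of a uniform law on a left coset of $L_i(F)$. In particular, $h_i(F)-\log|L_i(F)|\to0$ as $\epsilon\to0$.
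\end{property}

\begin{proof}
The conditional laws $\pi$ of $A_i$ and $\bar\pi$ of $\bar A_i$ are independent, identically distributed points of a compact simplex. By weak compactness it suffices to treat $e_0=0$.

In that case, almost surely, independent $g\sim\pi$ and $\bar g\sim\bar\pi$ satisfy $H(g\bar g^{-1})=H(g)=H(\bar g)$. So $g\bar g^{-1}$ is independent of $g$ and also of $\bar g$. Let $L$ be the group generated by all $x^{-1}y$ with $x,y$ in the support of $\pi$. Define $\bar L$ from $\bar\pi$ in the same way.

The two independence statements say that $\pi$ is right-invariant under $\bar L$, and $\bar\pi$ under $L$. Hence $L=\bar L$, and $\pi$ is uniform on a left coset of $L$. Since $L$ and $\bar L$ are independent and equal, $L$ is not random.
\end{proof}

\subsection{A Commutator Inequality}

Fix $E_1,E_2\subseteq[n]$. We construct random elements $a$ and $b$ of $G^n$ that equal the identity on $E_1$ and $E_2$, respectively.

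Let $P,Q$ be independent copies of $A$. Let $(P',Q')$ be a conditionally independent copy of $(P,Q)$ given $(PQ^{-1},P_{E_1})$. Put
\[
a=P^{-1}P'=Q^{-1}Q' .
\]
Then $a$ is the identity on $E_1$. By (\ref{eq:doubling}), we have $I(P';P,Q|P_{E_1})\le I(P';P'Q'^{-1})=\delta$. Since $P$ and $Q$ are independent, this implies
\begin{equation}\label{eq:a}
I(P';P|P'_{E_1})\le\delta,\qquad I(a;Q)\le I(P';Q|P)\le\delta .
\end{equation}
Construct $\hat P,\hat Q,\hat P',\hat Q'$ and $b$ from $E_2$ in the same way. The two constructions and $A$ are taken mutually independent.

Put $D=Aab$ and $D'=Aba$. Following the proof of Ruzsa's triangle inequality, as in \cite{tao1}, write
\[
D=(AQ^{-1})\,(Q'\hat Q^{-1})\,\hat Q' .
\]
The entropies of the three factors sum to $3H(A)+2\delta$. The factors determine $D$. Together with $(A,a,b)$, they also determine $(Q,\hat Q)$. Hence
\[
3H(A)+2\delta\ge H(D)+H(Q|a)+H(\hat Q|b).
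\]
By (\ref{eq:a}) and symmetry,
\begin{equation}\label{eq:D}
H(D),\ H(D')\le H(A)+4\delta .
\end{equation}

Now take $i\notin E_1\cup E_2$ and a third set $E_3\not\ni i$. Put $F_1=E_1\cup E_3$, $F_2=E_2\cup E_3$ and $F=F_1\cup F_2$. Define
\[
e_1=H(D'_i|D'_F)-h_i(F),\qquad e_2=I(P'_i;D,P,b\,|P'_{F_1}),\qquad e_3=I(\hat P'_i;\hat P|\hat P'_{F_2}).
\]
All three are nonnegative; for $e_1$, condition on $(a,b)$. Take $E_3=E^i(r)$, average, integrate over $r\in[0,1]$, and sum over $i\notin E_1\cup E_2$. By (\ref{eq:area}), (\ref{eq:a}) and (\ref{eq:D}), the three totals are at most
\begin{align*}
&H(D'|D'_{E_1\cup E_2})-H(A|A_{E_1\cup E_2})\le H(D')-H(A)\le4\delta,\\
&I(P';D,P,b\,|P'_{E_1})\le\delta+I(P,P',b;D)=\delta+H(D)-H(A)\le5\delta,\\
&I(\hat P';\hat P|\hat P'_{E_2})\le\delta ,
\end{align*}
respectively. Their sum is at most $10\delta$.

Let $\Theta=(D,P,b,P'_{F_1})$. On $E_1\cup E_2$ we have $D'=D$, and on $E_3$ both $a$ and $b$ are determined by $\Theta$. So $\Theta$ determines $D'_F$. Moreover $D'_i=D_ib_i^{-1}(a_i^{-1}b_ia_i)$. Therefore
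\begin{align}
h_i(F)+e_1&\ge H(D_i'|\Theta)=H(a_i^{-1}b_ia_i|\Theta)\nonumber\\
&\overset{\rm(i)}{\ge}H(a_i|\Theta)-\E\log\frac{60}{\cl(b_i)}
\overset{\rm(ii)}{=}h_i(F_1)-e_2-q+\E\log\cl(b_i).\label{eq:comm}
\end{align}
Step (i) holds because $b_i$ and $a_i^{-1}b_ia_i$ confine $a_i$ to a coset of the centralizer of $b_i$. Step (ii) uses $a_i=P_i^{-1}P'_i$ and the definition of $e_2$.

Define the nonincreasing Boolean functions
\[
u_i(F)=\mathbf 1\{h_i(F)>5\},\qquad v_i(F)=\mathbf 1\{h_i(F)>1/2\}.
\]
Since $\log12<5<q$, when $e_0(i,F)$ is small they indicate $L_i(F)=G$ and $L_i(F)\ne\{1\}$, respectively.

\begin{property}\label{pr:mult}
There is an absolute constant $\epsilon_0>0$ such that, if $e_1,e_2,e_3$ and the values of $e_0$ at $F_1,F_2,F$ are all at most $\epsilon_0$, then
\[
u_i(F_1)\,v_i(F_2)\le u_i(F).
\]
\end{property}

\begin{proof}
Suppose the left side is $1$. Then $h_i(F_1)$ is close to $q$, and $L_i(F_2)$ is nontrivial.

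By Pinsker's inequality applied to $e_3$, and by Property \ref{pr:coset}, the law of $\hat P'_i$ given $(\hat P,\hat P'_{F_2})$ is close on average to a uniform law on a left coset of $L_i(F_2)$. So the law of $b_i=\hat P_i^{-1}\hat P'_i$ is close to a mixture of such laws. For small $\epsilon_0$, (\ref{eq:comm}) and Property \ref{pr:class} give
\[
|L_i(F)|>\min\{|L_i(F_2)|,12\}.
\]
But $h_i(F)\le h_i(F_2)$ gives $|L_i(F)|\le|L_i(F_2)|$. Hence $|L_i(F)|>12$, which means $L_i(F)=G$.
\end{proof}

\subsection{Integrality}

For a coordinate $i$, let $E_1,E_2,E_3$ be independent with the laws of $E^i(r_1),E^i(r_2),E^i(r_3)$. Put
\[
\varepsilon_i=\int_0^1\E e_0(i,E^i(r))\,dr+\int_{[0,1]^3}(1-r_1)(1-r_2)\,\E[e_1+e_2+e_3]\,dr_1\,dr_2\,dr_3 .
\]
The weight $(1-r_1)(1-r_2)$ is the probability that $i$ lies outside two independent sets $E(r_1)$ and $E(r_2)$. So (\ref{eq:e0}) and the bound $10\delta$ give $\sum_i\varepsilon_i\le11\delta=o(n)$.

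Thus $\varepsilon_i\to0$ uniformly outside a set of $o(n)$ coordinates, and the terms of (\ref{eq:target}) are bounded. It suffices to prove that, for every sequence $i=i(n)$ with $\varepsilon_i\to0$,
\begin{equation}\label{eq:local}
\limsup_n\Bigl[\int_0^pf_i-\mu_\ell\int_0^1f_i\Bigr]\le q\,p\,\bar p^{\,\ell}.
\end{equation}

Pass to a subsequence attaining the upper limit, along which both integrands in $\varepsilon_i$ tend to zero almost everywhere. By Helly's theorem we may also assume that the monotone functions
\[
f_i(r),\qquad \E u_i(E^i(r)),\qquad \E v_i(E^i(r))
\]
converge pointwise. Call the limits $f,\phi,\chi$.

Write $r\oplus s=1-(1-r)(1-s)$. Whenever Property \ref{pr:mult} applies, monotonicity gives
\[
u_i(E_1)v_i(E_2)\le u_i(E_1\cup E_2)+[u_i(E_1)-u_i(F_1)]+[v_i(E_2)-v_i(F_2)].
\]
For almost every $(r_1,r_2,r_3)$ it applies with probability tending to one. Hence
\[
\phi(r_1)\chi(r_2)\le\phi(r_1\oplus r_2)+[\phi(r_1)-\phi(r_1\oplus r_3)]+[\chi(r_2)-\chi(r_2\oplus r_3)].
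\]
Let $r_3\downarrow0$ at continuity points of $\phi$ and $\chi$. This gives $\phi(r_1)\chi(r_2)\le\phi(r_1\oplus r_2)$ almost everywhere.

On the other hand, $u_i(E_1\cup E_2)\le u_i(E_1)u_i(E_2)$ and $u_i\le v_i$. Therefore
\begin{equation}\label{eq:cauchy}
\phi(r_1\oplus r_2)=\phi(r_1)\phi(r_2)=\phi(r_1)\chi(r_2)\quad\text{almost everywhere.}
\end{equation}

\emph{Case 1: $\phi$ vanishes on $(0,1)$.} By Property \ref{pr:coset}, $f\le\log12$ almost everywhere. Hence
\[
\int_0^pf-\mu_\ell\int_0^1f\le(1-\mu_\ell)\,p\log12=(1+\ell p)\,p\,\bar p^{\,\ell}\log12\le q\,p\,\bar p^{\,\ell},
\]
because $\ell p\le1/2$ and $12^{3/2}<60$.

\emph{Case 2: $\phi$ does not vanish on $(0,1)$.} Then $\phi$ is positive on an interval, and (\ref{eq:cauchy}) gives $\chi=\phi$ almost everywhere. By Property \ref{pr:coset}, $f=q\phi$ almost everywhere.

The right-continuous version of $\phi$ satisfies the first equation of (\ref{eq:cauchy}) for all $r_1,r_2\in[0,1)$. A nonzero monotone solution has the form $(1-r)^\alpha$ with $0\le\alpha<\infty$. This function is continuous, so $\phi(r)=(1-r)^\alpha$ on all of $(0,1)$.

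Define a Boolean function on $\{0,1\}^{[n]\setminus\{i\}}$ by $\psi(x)=u_i(\{j:x_j=0\})$. We always have $\psi(x\wedge y)\le\psi(x)\psi(y)$. For independent uniform $x,y$, the probability of strict inequality tends to $\phi(1/2)^2-\phi(3/4)=0$. By the AND-testing theorem, the mean of $\psi$ approaches the closed set $\{0,1,1/2,1/4,\dots\}$. The mean also tends to $2^{-\alpha}>0$. Hence $\alpha=k-1$ for an integer $k\ge1$. By (\ref{eq:chord}),
\[
\int_0^pf-\mu_\ell\int_0^1f=q\,\frac{1-\bar p^{\,k}-\mu_\ell}{k}\le q\,p\,\bar p^{\,\ell}.
\]

This proves (\ref{eq:local}) in both cases, and Lemma \ref{lm:str} follows. \hfill$\blacksquare$

\end{document}
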